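# Convergence of the Cavity Approximations to the Longest Common Subsequence Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boutet de Monvel refined the mean-field theory of the Longest Common Subsequence (LCS) problem into a series of approximations $\gamma_S^{(k)}$ to the Chvátal–Sankoff constant $\gamma_S$, where $S$ is the size of the alphabet. He computed them up to level $k=5$ and argued that their expansion at large $S$ has diverging coefficients. We prove that the series is nevertheless exact in the limit: $\gamma_S^{(k)}\to\gamma_S$ for every $S\ge2$. The underlying cavity equations, with all correlations included, converge to a steady state. We also determine the diverging coefficient, which grows like $k^2$ and not like the predicted $k^3$. At levels of order $\sqrt S$ the corrections resum to an analytic scaling function times $S^{-3/2}$.

## I. Introduction

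The simplest way to compare two sequences is to look for a longest subsequence common to both. This is a basic model of sequence alignment, and also a directed polymer problem with strongly correlated disorder. In the Random String model, both sequences consist of $N$ independent letters drawn uniformly from an alphabet of size $S\ge2$. If $L_N$ is the length of an LCS, then $\mathbb EL_N/N$ tends to its supremum $\gamma_S$ [1], with error $O(\sqrt{\log N/N})$ [2]. None of these constants is known. There are computer-assisted bounds [3,4], and $\gamma_S\sqrt S\to2$ as $S\to\infty$ [5].

Making the matches independent, each of probability $1/S$, gives the Bernoulli Matching model. Its constant is $\gamma_S^B=2/(1+\sqrt S)$ [6,7], slightly above the measured values of $\gamma_S$ [7,8]. To account for the gap, Boutet de Monvel [9] iterated the cavity equations $k$ times with the true correlations, starting from independent variables, and solved a self-consistency equation. For $k=3,4,5$ the resulting approximations satisfy $\gamma_S^B-\gamma_S^{(k)}\sim2A_kS^{-5/2}$, with $A_k=1/6,\,1/2,\,1$. His simulations indicated a true gap of order $S^{-3/2}$. He predicted that $A_k$ diverges like $k^3$, and regarded the scheme as invalid at the large levels needed to reach the gap. Later treatments of the correlations use strips of finite width [8,10] or fit a local particle model [11], and they take place in a stationary regime which, on the infinite line, is assumed. We know of no convergence result for the scheme of [9].

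We show here that the scheme is valid at large levels. The self-consistency equation has exactly one solution in $[0,1]$ (Section II), and for every $S\ge2$

$$|\gamma_S^{(k)}-\gamma_S|\le C_S(\log k)^{-1/10}$$

(Sections III and IV). The whole cavity distribution converges as well (Section V). At large $S$ we find $A_k=(k-1)(k-2)/12$, with an error bound that is uniform up to levels of order $\sqrt S$ (Section VI).

The general strategy is Liggett's: couple two exclusion processes and show that opposite discrepancies annihilate [12]. His argument uses independent noise, which is missing here because $2N$ letters determine $N^2$ matches. Our substitute is a pair of periodic words that traps the discrepancies and forces them to annihilate.

## II. The cavity equations as a sorting network

Let $X_i,Y_j$ ($i,j\in\mathbb Z$) be independent uniform letters. Put $\epsilon_{ij}=1$ if $X_i=Y_j$ (a *match*) and $\epsilon_{ij}=0$ otherwise. The point $(i,j)$ has column $i$, row $j$, time $t=i+j$ and position $x=i-j$. Given integer heights on the boundary lines $t=-1,0$, define for $t\ge1$

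$$h_{ij}=\max(h_{i-1,j},\,h_{i,j-1},\,h_{i-1,j-1}+\epsilon_{ij}).\tag{1}$$

The gradients are $\nu_{ij}=h_{ij}-h_{i-1,j}$ and $\mu_{ij}=h_{ij}-h_{i,j-1}$. A boundary is *admissible* if its gradients are $0$ or $1$. This property propagates, and with $\bar u=1-u$, Eq. (1) becomes the cavity equations

$$\nu_{ij}=(1-\bar\epsilon_{ij}\bar\nu_{i,j-1})\bar\mu_{i-1,j},\qquad
\mu_{ij}=(1-\bar\epsilon_{ij}\bar\mu_{i-1,j})\bar\nu_{i,j-1}.\tag{2}$$

Thus the *cell* $(i,j)$ receives $\nu$ from below and $\mu$ from the left. The maximum and minimum of two admissible boundaries are admissible. Two solutions of (1) with the same letters obey the comparison principle

$$a\le h'-h\le b\ \text{ on the boundary}\quad\Longrightarrow\quad a\le h'-h\le b\ \text{ at all later times}.\tag{3}$$

In the *Bernoulli$(p)$ boundary*, the gradients at time $0$ are independent bits of mean $p$, independent of the letters. For this boundary put

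$$f_S^{(k)}(p)=\mathbb P(\nu_{ij}=1),\qquad i+j=k.$$

By the reflection $i\leftrightarrow j$, this also equals $\mathbb P(\mu_{ij}=1)$. These are the polynomials of [9], and the level-$k$ approximation is

$$\gamma_S^{(k)}=2p_k,\qquad\text{where } f_S^{(k)}(p_k)=p_k.$$

We write $f_S^{B(k)}$ for the same polynomial in the Bernoulli Matching model. There, a single cell preserves the product law when $Sp^2=(1-p)^2$. Hence $p^B=1/(1+\sqrt S)$ is a fixed point at every level.

We use the known particle form of (2) [11,13]. Place *wires* at the half-integers. For $(i,j)$ of time $t$ and position $x$, set

$$\eta_t(x-\tfrac12)=\nu_{ij},\qquad \eta_t(x+\tfrac12)=1-\mu_{ij}.$$

Then (2) says that a match leaves the values on the wires $x\pm\frac12$ unchanged, while a mismatch sorts them into increasing order. In particular the ones, or *particles*, are conserved.

Consider two solutions with the same letters. A *discrepancy* is a wire on which $\eta'-\eta=\pm1$. The sequence $\eta'-\eta$ lists the increments of $h'-h$ along the zigzag formed by the lines $t-1$ and $t$. The sorting rule gives the following facts.

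- Discrepancies keep their signs and are never created. They disappear only when two of opposite signs enter the same mismatch cell.
- Each discrepancy follows a path of cells made of steps up and steps to the right. If two of equal sign meet, we let each keep its wire.
- At a match a discrepancy keeps its wire, so its path turns.

**Proposition 1.** *For all $S\ge2$ and $k\ge1$, the function $f_S^{(k)}(p)-p$ is strictly decreasing on $[0,1]$ and has exactly one zero there.*

*Proof.* Changing one boundary bit creates a single discrepancy. Let $\pi_k(p)$ be the probability that a discrepancy created on a $\nu$ variable sits on a $\mu$ variable at time $k$. By reflection, the reverse change has the same probability.

The derivative of $f_S^{(k)}$ is the sum, over the boundary bits, of the mean effect of raising that bit. Raising a $\nu$ adds a particle and raising a $\mu$ removes one. By translation invariance along the boundary, the $\nu$ bits contribute $1-\pi_k$ and the $\mu$ bits contribute $-\pi_k$. Therefore

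$$\frac{d}{dp}\big(f_S^{(k)}(p)-p\big)=-2\pi_k(p)\le0.\tag{4}$$

We have $f_S^{(k)}(0)\ge0$. Also $f_S^{(k)}(1)<1$, because for $p=1$ all gradients vanish at time $1$, and with positive probability no relevant cell is a match. So $f_S^{(k)}(p)-p$ is a nonconstant, nonincreasing polynomial with a zero in $[0,1]$. ∎

Formula (4) holds in the Bernoulli Matching model too, with the corresponding probability $\pi_k^B$.

## III. Annihilation of discrepancies

Call a pair of solutions with the same letters *homogeneous* if the joint law of letters and gradients is invariant under $(i,j)\mapsto(i+1,j-1)$. For such a pair let

$$\delta_t=\mathbb P(\nu_{ij}\ne\nu'_{ij})+\mathbb P(\mu_{ij}\ne\mu'_{ij}),\qquad i+j=t.$$

If $\alpha_t$ is the probability of an annihilation in a given cell of time $t$, then

$$\delta_{t-1}-\delta_t=2\alpha_t\ge0.\tag{5}$$

Call a solution, or a pair, *causal* if the following holds for every $(i,j)$. The letters $X_{i'}$ ($i'>i$) and $Y_{j'}$ ($j'>j$) are independent of the family formed by the other letters and the gradients in the quadrant $(-\infty,i]\times(-\infty,j]$.

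Let $q_t(\ell)$ be the probability that the $2\ell$ inputs of $\ell$ consecutive cells of time $t+1$ carry discrepancies of both signs.

**Lemma 2.** *For a homogeneous causal pair, and with $n=(3S\ell+1)^3$,*

$$q_t(\ell)\le nS^{2n}(\delta_t-\delta_{t+3n}).\tag{6}$$

*Proof.* Translate the indices so that the $\ell$ cells are those with $-\ell<i,j\le0$ and $i+j=1-\ell$. By causality, their inputs are independent of the letters of positive index.

Put $K=3S\ell+1$ and $Q=\lfloor K/2\rfloor$, so that $Q\ge(S+1)\ell$. Let $w$ be the periodic word obtained by repeating the block

$$(1\,2\cdots S)^{3\ell}\,1.$$

Any $S+1$ consecutive letters of $w$ contain the whole alphabet. The least period of $w$ is $K$, since the letter counts $3\ell+1$ and $3\ell$ in a block are coprime. Consider the event

$$X_r=w_r,\qquad Y_r=w_{r+Q}\qquad(1\le r\le n),$$

which has probability $S^{-2n}$. We claim that on this event, two opposite discrepancies entering the $\ell$ cells cannot both survive. Suppose they do.

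*They enter a channel.* A discrepancy that enters a row $j\le0$ at column $i_0$ leaves that row by column $\max(i_0,0)+S+1$. Indeed, moving right, it meets the letter $Y_j$ by then and must turn. It visits at most $\ell$ such rows, and the same argument applies to columns. So the first cell of its path with $i,j\ge1$ has one coordinate equal to $1$ and the other at most $(S+1)\ell$. This cell has time at most $K$, and its position satisfies $Q-K<x<Q$.

*They cannot leave it.* In the square $[1,n]^2$, every cell of position $Q$ or $Q-K$ is a match. Nothing crosses these two walls. For times $K<t\le K+K^3/2$, all cells on or between the walls lie in the square. During that period the $K$ wires between the walls are isolated, and they carry both discrepancies.

*The channel sorts.* Since $K$ is the least period of $w$, each position strictly between the walls has a mismatch in any $2K$ consecutive time steps. Hence an unsorted configuration on the $K$ wires loses at least one inversion every $2K$ steps. It has at most $K^2/4$ inversions. By time $K+K^3/2$ both configurations are therefore sorted between the walls. Two sorted binary words of equal length are comparable, so they have no opposite discrepancies. This contradiction proves the claim.

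An annihilation thus occurs in $(-\ell,n]^2$, in a cell of time at least $1-\ell$. These cells lie on at most $3n$ lines, with at most $2n$ cells on each. Returning to the original time index,

$$S^{-2n}q_t(\ell)\le2n\sum_{s=t+1}^{t+3n}\alpha_s,$$

and (5) gives (6). ∎

We apply this to two consecutive levels. Let $h$ have the Bernoulli$(p)$ boundary. Let $h'$ start one step earlier from a translate of the same boundary,

$$h'_{i-1,j}=h_{ij}\qquad(i+j=-1,0),$$

and evolve with the same letters. This pair is homogeneous and causal, and $\mathbb E\nu'_{ij}=f_S^{(t+1)}(p)$ at time $t$.

**Corollary 3.** *For this pair, for all $p\in[0,1]$ and $k\ge2$,*

$$|f_S^{(k+1)}(p)-f_S^{(k)}(p)|\le\delta_k\le C_S(\log k)^{-1/3}.\tag{7}$$

*Proof.* The first inequality is immediate. On the lines $t=-1,0$ we have $h'_{ij}-h_{ij}=\nu'_{ij}\in\{0,1\}$. By (3), $h'-h$ stays in $\{0,1\}$, so the discrepancies alternate in sign.

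A window containing two discrepancies therefore contains both signs. Taking the expected number in $2\ell$ wires gives $\ell\delta_t\le1+2\ell q_t(\ell)$. As long as $\delta_t\ge2/\ell$, Lemma 2 yields

$$\delta_t-\delta_{t+3n}\ge\frac{S^{-2n}}{2\ell n}.$$

Since $\delta_0\le2$, it follows that $\delta_t\le2/\ell$ for $t\ge12\ell n^2S^{2n}$. The logarithm of this time is at most a constant, depending on $S$, times $\ell^3$. ∎

## IV. Convergence of the approximations

Corollary 3 shows that $f_S^{(k)}$ varies slowly with $k$. We now identify its local averages. For $i+j=t\ge0$ let

$$V(t,r)=\sum_{k=t+1}^{t+2r}f_S^{(k)}(p)=\mathbb E\,[h_{i+r,j+r}-h_{ij}].$$

We use McDiarmid's inequality [14]. If $F$ depends on $m$ independent variables, and changing any one changes $F$ by at most $1$, then $\mathbb P(|F-\mathbb EF|\ge s)\le2e^{-2s^2/m}$.

**Lemma 4.** *There is an absolute constant $C$ such that, for all $S$, $p$, $t\ge0$ and $r\ge1$,*

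$$|V(t,r)-\gamma_Sr|\le C\sqrt{r\log(r+1)}.\tag{8}$$

The point is that the bound does not depend on $t$.

*Proof.* We first show that $V(t,r)/r\to\gamma_S$ for fixed $t$. Since $|V(t,r)-V(0,r)|\le2t$, we may take $t=0$. Clearly $V(0,r)\ge\mathbb EL_r$.

Conversely, trace (1) back from $(r,r)$. This bounds $h_{rr}-h_{00}$ by the maximum, over $O(r)$ boundary points $(i,j)$, of

$$h_{ij}-h_{00}+\mathrm{LCS}(X_{i+1}\cdots X_r,\;Y_{j+1}\cdots Y_r).$$

The difference $h_{ij}-h_{00}$ has mean at most $0$. Random words of lengths $u$ and $v$ have mean LCS length at most $\frac12\mathbb EL_{u+v}\le\gamma_S(u+v)/2$, as one sees by concatenating a $u\times v$ and a $v\times u$ instance. Here $u+v\le2r+1$. McDiarmid's inequality and a union bound give $V(0,r)\le\gamma_Sr+O(\sqrt{r\log(r+1)})$, which proves the limit.

Next we compare consecutive windows. Let $h'$ start $2r$ steps earlier, with $h'_{i-r,j-r}=h_{ij}$ for $i+j=-1,0$. On these two lines,

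$$d_{ij}:=h'_{ij}-h_{ij}=h'_{ij}-h'_{i-r,j-r}.$$

This depends on at most $4r$ letters and $4r$ boundary bits, each of which changes it by at most $1$. Its means on the two lines differ by at most $1$, so some integer $c$ is within $1$ of both. With $a=\lceil2\sqrt{r\log(r+1)}\rceil+1$ we obtain

$$\mathbb P(|d_{ij}-c|>a)\le\frac2{r+1}.$$

Define a third solution $g$, with the same letters, by the admissible boundary

$$g=\min\big(\max(h',\,h+c-a),\;h+c+a\big)\qquad(t=-1,0).$$

By (3), $|g-h-c|\le a$ at all times. So any increment of $g$ is within $2a$ of the corresponding increment of $h$.

On the other hand, the pair $(g,h')$ is homogeneous and has $\delta_0\le8/(r+1)$. By (5) this bound persists. The mean increments of $g$ and $h'$ over $2r$ steps therefore differ by at most $16$. The mean increment of $h'$ from time $t$ is $V(t+2r,r)$, so

$$|V(t+2r,r)-V(t,r)|\le2a+16.$$

Since $V(t,2r)=V(t,r)+V(t+2r,r)$, this gives

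$$\left|\frac{V(t,2r)}{2r}-\frac{V(t,r)}r\right|\le\frac{a+8}r.$$

Summing over $r,2r,4r,\dots$ and using the limit found above proves (8). ∎

**Theorem 5.** *For every $S\ge2$ there is a constant $C_S$ such that, for all $k\ge2$,*

$$\sup_{0\le p\le1}\big|2f_S^{(k)}(p)-\gamma_S\big|\le C_S(\log k)^{-1/10}.$$

*In particular, $|\gamma_S^{(k)}-\gamma_S|\le C_S(\log k)^{-1/10}$.*

*Proof.* Let $\delta_k$ be as in Corollary 3. By (7) and the monotonicity of $\delta_t$, every term of $V(k,r)$ is within $2r\delta_k$ of $f_S^{(k)}(p)$. Lemma 4 then gives

$$\big|2f_S^{(k)}(p)-\gamma_S\big|\le4r\delta_k+C\sqrt{\log(r+1)/r}.$$

Take $r=\lceil(\log k)^{2/9}\rceil$. For the last assertion, put $p=p_k$. ∎

## V. The steady state of the Random String model

A *steady state* is a joint law of independent uniform letters and of gradients on all of $\mathbb Z^2$ which satisfies (2), is causal, and is invariant under all translations.

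**Theorem 6.** *Place a Bernoulli$(p)$ boundary at time $-k$. As $k\to\infty$, the joint law of the letters and gradients on every finite set converges. The limit is a steady state, it does not depend on $p$, and it has $\mathbb P(\nu=1)=\mathbb P(\mu=1)=\gamma_S/2$.*

The proof follows the pattern known for attractive particle systems [12,15,16], with Lemma 2 in place of irreducibility.

*Proof.* By compactness it suffices to identify the subsequential limits. They satisfy (2), are causal, and are invariant under translation by $(1,-1)$. They are also invariant under translation by $(1,0)$, because $\delta_k\to0$ in Corollary 3. So they are steady states, and Theorem 5 gives their marginals.

*The density.* In a steady state, let $R$ be the spatial average of $\eta_t$. It exists by the ergodic theorem, and it does not depend on $t$ because particles are conserved. Thus $R$ is invariant under all translations.

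The letters are ergodic, so $R$ is independent of them. By the mean ergodic theorem on $\mathbb Z^2$, $R$ is a limit of averages over large squares inside any given quadrant. These two facts show that conditioning on an event $\{R\in I\}$ of positive probability gives another steady state.

*The law of $R$ determines the state.* Couple two steady states by sampling them independently given the letters. In each state, the conditional law of the gradients in a quadrant depends only on the letters of that quadrant. So the pair is causal. It is also translation invariant, so $\delta_t$ is constant.

Lemma 2 gives $q_t(\ell)=0$ for every $\ell$. The two configurations are therefore comparable on each line, and $\delta_t=2\mathbb E|R-R'|$.

If $R$ and $R'$ have the same law, split $[0,1]$ into intervals of length at most $\varepsilon$ and couple the conditioned states interval by interval. This gives $\delta_t\le2\varepsilon$. As $\varepsilon$ is arbitrary, the two states coincide.

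*The law of $R$ in a limit.* Let $\rho$ be the infimum of the numbers $u\ge\frac12$ that lie in the support of $R$ for some steady state. This set is nonempty, since $\nu\equiv1$, $\mu\equiv0$ is a steady state. Given $\varepsilon>0$, conditioning provides a steady state $\eta'$ with

$$\tfrac12-\varepsilon\le R'\le\rho+\varepsilon.$$

Run $\eta$ from an independent Bernoulli$(p)$ boundary at time $0$, with the same letters. Its density is $\frac12$.

Cut the wires into blocks of length $2a$, with a uniformly random even offset. In each block choose $\zeta_0$, by a fixed rule, to have as many particles as $\eta_0$ and to be comparable with $\eta'_0$. Let $\zeta$ evolve with the same letters.

As $a\to\infty$, the mean fraction of wires with $\zeta_0>\eta'_0$ tends to $\mathbb E(\frac12-R')^+\le\varepsilon$. Fix $a$ so that this fraction is at most $2\varepsilon$. It cannot increase with time.

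The heights of $\zeta$ and $\eta$ can be normalized to agree at the ends of the blocks. By (3) they then stay within $2a$ of each other. Writing $[\,\cdot\,]_N$ for the average over $N$ consecutive wires, with $N$ even, we obtain at every time

$$\mathbb E\big([\eta_t]_N-\rho\big)^+\le\mathbb E\big([\eta'_t]_N-\rho\big)^++\frac{4a}N+2\varepsilon.$$

Pass to a subsequential limit, then let $N\to\infty$ and $\varepsilon\to0$. This gives $R\le\rho$ almost surely.

By the definition of $\rho$, the support of $R$ avoids $[\frac12,\rho)$. Reflection shows that $R$ and $1-R$ have the same law. Hence $R$ equals $\rho$ or $1-\rho$ with equal probabilities. This law depends only on $S$, so all subsequential limits agree. ∎

The theorem turns the mean-field equation into an exact one. In the limit state, let $\chi_S$ be the covariance of the two inputs of a cell, conditional on that cell being a mismatch. By causality, the conditioning does not change the mean of either input. Averaging (2) therefore gives

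$$1-2p-(S-1)p^2=(S-1)\chi_S,\qquad p=\gamma_S/2.\tag{9}$$

Setting $\chi_S=0$ gives the Bernoulli Matching value, and $\gamma_S<\gamma_S^B$ holds exactly when $\chi_S>0$.

## VI. Resummation of the correlations at large $S$

**Theorem 7.** *Fix $\tau_0>0$. For $S$ sufficiently large, and uniformly in $3\le k\le\tau_0\sqrt S$,*

$$\gamma_S^B-\gamma_S^{(k)}=\frac{(k-1)(k-2)}{6\,S^{5/2}}\Big(1+O\big(k/\sqrt S\big)\Big).\tag{10}$$

*Moreover, there is a real-analytic function $\Phi$ on $(0,\infty)$, with $\Phi(\tau)=\tau^2/6+O(\tau^3)$ as $\tau\to0$, such that*

$$S^{3/2}\big(\gamma_S^B-\gamma_S^{(k)}\big)\to\Phi(\tau)\qquad\text{when } S\to\infty,\ k/\sqrt S\to\tau>0.\tag{11}$$

Thus $A_k=(k-1)(k-2)/12$, in agreement with the three values computed in [9]. The prediction $k^3$ made there counted all rectangles of cells, whose number is of order $k^4$. Only the $\binom k3$ rectangles that touch the last column contribute at leading order.

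*Proof.* Put $\tau=k/\sqrt S$, and let constants depend on $\tau_0$. Define

$$G(y)=\sqrt S\,f_S^{B(k)}(y/\sqrt S)-y,\qquad
\Psi(y)=S^{3/2}\big(f_S^{B(k)}-f_S^{(k)}\big)(y/\sqrt S).$$

The Appendix proves that, uniformly for complex $|y|\le3$,

$$G(y)=\tau(1-y^2)+O(\tau^2),\qquad \Psi(y)=\binom k3S^{-3/2}\big(1+O(\tau)\big).\tag{12}$$

It also proves that in the limit (11), $G$ and $\Psi$ converge uniformly to power series $\phi(\tau,y)$ and $\psi(\tau,y)$. These series converge absolutely for every $\tau$ and $|y|\le3$.

We need a lower bound on $-G'=2\pi_k^B$. Start a discrepancy on a $\nu$ bit. Its path up to time $k$ is determined by at most $k(2k+1)$ cells and $4k+2$ bits. Suppose none of these cells is a match and exactly one of the other bits equals $1$. If that bit is the $\mu$ bit of one of the first $k$ rows above the starting point, the discrepancy turns exactly once. Hence

$$\pi_k^B(p)\ge kp(1-p)^{4k+2}(1-1/S)^{k(2k+1)}.$$

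So $-G'(y)\ge c\tau$ on $[\frac12,\frac32]$, for some $c>0$.

Now $G$ vanishes at $y^B=\sqrt S\,p^B=1+O(S^{-1/2})$. The number $y_k=\sqrt S\,p_k$ is the unique solution in $[0,\sqrt S]$ of $G(y)=\Psi(y)/S$. Since $\Psi=O(\tau^3)$, the lower bound on $-G'$ gives $y_k=y^B+O(\tau^2/S)$. By the mean value theorem, for some $\tilde y$ between $y_k$ and $y^B$,

$$\gamma_S^B-\gamma_S^{(k)}=\frac{2(y^B-y_k)}{\sqrt S}=\frac{2}{S^{3/2}}\,\frac{\Psi(y_k)}{-G'(\tilde y)}.$$

Cauchy's estimate applied to (12) gives $-G'(\tilde y)=2\tau+O(\tau^2)$. Together with the lower bound, this proves (10). Passing to the limit gives (11), with

$$\Phi(\tau)=-\frac{2\,\psi(\tau,1)}{\partial_y\phi(\tau,1)}.$$

The denominator does not vanish for $\tau>0$, so $\Phi$ is analytic. Its behaviour at $0$ follows from (10). ∎

## VII. Conclusion

The divergence found in [9] comes from expanding at fixed $k$ a function of $k/\sqrt S$. At $k=\lfloor\tau\sqrt S\rfloor$ with $\tau$ small and fixed, the cavity scheme already gives a correction of order $S^{-3/2}$, with the sign seen in simulations. At fixed $S$ it converges to the exact constant, although its starting assumption of independence is false.

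Several questions remain open here. The logarithmic rate in Theorem 5 reflects the rarity of the trapping words and is presumably far from the truth. It gives no new numerical bound on $\gamma_S$, although by Lemma 4 an average over $2r$ consecutive levels already has error $O(\sqrt{\log r/r})$. We have not shown that the steady state is ergodic, that is, that $\rho=\frac12$. Nor have we exchanged the two limits, which would identify $\lim_{\tau\to\infty}\Phi(\tau)$ with the leading coefficient of $\gamma_S^B-\gamma_S$.

## Appendix.- Forest expansion of the cavity polynomials

The gradient at level $k$ depends on the triangle of cells $1\le i,j\le k$, $i+j\ge k+1$. It also depends on $2k$ boundary bits, one entering each column and one entering each row. Write it as $\xi(M,J)\in\{0,1\}$, where $M$ is the set of matches and $J$ is the set of bits equal to $1$. Möbius inversion gives

$$\xi(M,J)=\sum_{E\subset M,\ I\subset J}\hat\xi(E,I).$$

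**Grouping by forests.** Regard cells as edges between columns and rows, ordered lexicographically. Scan a set $E$ in this order and keep each edge that closes no cycle. This produces a forest $T$.

The sets $E$ that produce a given $T$ are exactly the sets $T\cup Z$ with $Z\subset Z(T)$. Here $Z(T)$ consists of the cells outside $T$ whose ends are joined by a path of earlier edges of $T$. This is a partition scheme of the kind used in cluster expansions [17].

All cells of $T\cup Z$ are matches with probability $S^{-|T|}$ in the Random String model, and $S^{-|T|-|Z|}$ in the Bernoulli Matching model. For $Z\subset Z(T)$ define

$$D(T,I;Z)=\sum_{Z'\subset Z}\hat\xi(T\cup Z',I)
=\sum_{T'\subset T,\ I'\subset I}(-1)^{|T\setminus T'|+|I\setminus I'|}\,\xi(T'\cup Z,I').$$

Then

$$f_S^{(k)}(p)=\sum_{T,I}D(T,I;Z(T))\,S^{-|T|}p^{|I|},\qquad
f_S^{B(k)}(p)=\sum_{T,I}\langle D(T,I;Z)\rangle\,S^{-|T|}p^{|I|}.\tag{A1}$$

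In the average $\langle\cdot\rangle$, the set $Z$ retains each cell of $Z(T)$ independently with probability $1/S$. In both sums $|D|\le2^{|T|+|I|}$.

If column $k$ has no match and its bit is $0$, then $\xi=0$. So only *anchored* pairs $(T,I)$ contribute, namely those in which $T$ meets column $k$ or $I$ contains its bit.

**Bounds.** Let $|p|\le3/\sqrt S$ and $\tau=k/\sqrt S\le\tau_0$. Call the trees of $T$ and the bits of $I$ the *pieces* of $(T,I)$. Give each edge the weight $3/S$ and each bit the weight $3|p|$, and multiply weights. Each term of (A1) is then at most $(2/3)^{|T|+|I|}$ times its weight.

By Cayley's formula there are at most $(6k)^{m+1}$ trees with $m$ edges, and at most $3(6k)^m$ of them meet column $k$. For large $S$ we obtain these total weights.

| Class of pieces | All pieces | Anchored pieces |
|---|---|---|
| Bits | $O(\tau)$ | $O(\tau/k)$ |
| Trees with at least $m$ edges ($m\le4$) | $O(k^{m+1}/S^m)$ | $O(k^m/S^m)$ |
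| Arbitrary pieces | $O(\tau)$ | $O(\tau/k)$ |

Unrestricted collections of pieces have total weight $e^{O(\tau)}=O(1)$. Consider the anchored pairs that contain distinct pieces from prescribed classes, whose bounds in the middle column are $w_1,\dots,w_s$. Their total weight is

$$O(w_1\cdots w_s/k).\tag{A2}$$

Indeed, either a prescribed piece is anchored, which costs a factor $1/k$, or a further piece is, which costs $O(\tau/k)$.

**The estimate for $G$.** Three kinds of terms in $f_S^{B(k)}$ are explicit.

- The bit of column $k$ alone contributes $p$.
- That bit together with one of the $k$ row bits contributes $-kp^2$ in total. Together with another column bit it contributes $0$.
- A single cell in column $k$ contributes $k/S$ in total.

Every other term contains three pieces, or a tree and another piece, or a tree with at least two edges. By (A2) these sum to $O(\tau^3/k+k^2/S^2)=O(\tau^2/\sqrt S)$. This proves the first half of (12).

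**The estimate for $\Psi$.** The two sums in (A1) differ only when $Z(T)\ne\emptyset$. This requires a tree with at least three edges. By (A2), the terms containing a larger tree or an additional piece sum to

$$O(k^4/S^4+\tau k^3/S^3)=O(\tau k^3/S^3).$$

In the remaining terms $I=\emptyset$, and $T$ consists of the first three corners of a rectangle $U$ that meets column $k$. Such a term contributes $-(1-1/S)S^{-3}\hat\xi(U,\emptyset)$ to $f_S^{B(k)}-f_S^{(k)}$.

When all bits are $0$, $\xi$ is the length of the longest increasing chain of matches, minus the same length with column $k$ removed. The second length does not depend on two of the corners of $U$, so it does not contribute to $\hat\xi(U,\emptyset)$. On subsets of $U$, the first length is

$$1-\prod_{e\in U}(1-\epsilon_e)+\epsilon_{\rm SW}\,\epsilon_{\rm NE},$$

where SW and NE are the lower left and upper right corners. Hence $\hat\xi(U,\emptyset)=-1$.

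Column $i$ of the triangle has $i$ cells, so the number of these rectangles is $\sum_{i<k}\binom i2=\binom k3$. This proves the second half of (12).

**The scaling limit.** Give the label $i$ to column $i$, to row $k+1-i$, and to their two bits. A column or row with no match and with bit $0$ transmits its crossing inputs unchanged. Deleting a label that $(T,I)$ does not use therefore leaves the coefficients in (A1) unchanged.

Group the anchored pairs by the pattern left after all unused labels are deleted. A pattern with $s$ labels occurs $\binom{k-1}{s-1}$ times. At $p=y/\sqrt S$ it contributes

$$\binom{k-1}{s-1}S^{-|T|-|I|/2}\,y^{|I|}$$

times a coefficient that does not depend on $k$ and converges as $S\to\infty$.

We always have $s\le2|T|+|I|$. If $T$ contains a tree with at least three edges, then $s\le2|T|+|I|-2$. So in the limit (11), the contribution of each pattern to $G(y)+y$, or to $\Psi(y)$, tends to a constant multiple of $\tau^{s-1}y^{|I|}$, possibly zero.

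Finitely many patterns have $|T|+|I|\le N$. By (A2), the others contribute $O((2/3)^N)$ in absolute value, uniformly in $S$ and in $|y|\le3$. This proves uniform convergence. Since $\tau_0$ is arbitrary, the limiting series converge absolutely for every $\tau$. ∎
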